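# Bounding the Non-Condensate Distribution of the Inhomogeneous Bose-Hubbard Model by the Noise of Its Central Peak

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the separation of a trapped Bose-Hubbard gas into condensate and non-condensate is controlled by its second-order coherence $g^{(2)}(0)$ at zero momentum. Let $\delta\simeq g^{(2)}(0)-1$. At every momentum and time of flight, the non-condensate distribution is at most of order $\sqrt\delta\,\ln(1/\delta)$ times the height of the central peak, up to an explicit geometric factor. The bound holds for every repulsion, temperature, trap and system size, and the exponent $1/2$ is optimal. For a macroscopic peak, $g^{(2)}(0)\to1$ is equivalent to a single Penrose-Onsager condensate with vanishing relative number fluctuations. Pedestals around the peak then belong to the condensate.

---

Optical lattice experiments on the Bose-Hubbard (BH) model obtain their order parameter from time-of-flight (TOF) images. The quantity of interest is the condensate fraction $n_0=N_0/N$, where $N_0$ is the largest eigenvalue of the single-particle density matrix [1]. In a trap the condensed mode is not a plane wave, and an image does not show which atoms occupy it. Experiments therefore count the atoms under the peaks and report a coherence fraction $f_0$ [2].

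Ray and Ceperley [3] computed the condensate and non-condensate distributions by quantum Monte Carlo (QMC) and found two errors in this practice. At strong coupling the condensate has pedestals that fits assign to the background. Near the transition the peak contains non-condensed atoms. Their remedy, carried out by McKay et al. [4], is to calibrate $f_0$ against simulations. A calibration covers only the simulated parameters, and it takes for granted that just one mode is macroscopically occupied.

Shot-to-shot noise carries more information. A pure condensate has a flat $g^{(2)}(k,k')$, and structure in two-particle correlations has been proposed as a signature of fragmentation, mainly in two-mode models [5]. Hercé et al. [6] measured $g^{(n)}(0)$ for $n\le6$ in a trapped BH gas and found values close to one in the superfluid. They interpreted the excess with a heuristic model of a coherent condensate and an independent thermal depletion. The statistics of this mode have since been followed through the transition [7]. To our knowledge, no theorem leads from such data back to the Penrose-Onsager decomposition. For general states none can exist, since the statistics of one mode say nothing about the others. The recent proofs of condensation [8] concern dilute continuum gases and address a different question.

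In this paper we prove such a theorem for the equilibrium states of

$$H=-\sum_{x\ne y}t_{xy}a_x^\dagger a_y+\frac U2\sum_x\hat n_x(\hat n_x-1)-\sum_x\mu_x\hat n_x. \tag{1}$$

The lattice is any set of $V$ sites of $\mathbb Z^3$ connected by hopping $t_{xy}=t_{yx}\ge0$. We take $U>0$, and the real numbers $\mu_x$ are arbitrary and include the trap. The state $\omega$ is either the grand-canonical Gibbs state at any temperature or the ground state at any fixed particle number. Both have nonnegative matrix elements in the occupation basis.

Let $\rho(x,y)=\langle a_x^\dagger a_y\rangle\ge0$ have eigenvalues $N_0\ge N_1\ge\dots$, normalized top eigenvector $\psi_0\ge0$, and largest diagonal entry $n_{\max}$. Write $a(f)=\sum f_xa_x$, $a^\dagger(f)=\sum f_xa_x^\dagger$ and $\rho(f)=\langle a(f)^\dagger a(f)\rangle$. With the Wannier envelope divided out, the distributions after a ballistic expansion of duration $\tau$ are [3,9]

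$$n^\tau(k)=\rho(f),\qquad n^\tau_{nc}(k)=\rho(f)-N_0|\psi_0\cdot f|^2,\qquad f_x=e^{-ik\cdot x+imx^2/2\hbar\tau}. \tag{2}$$

We omit $\tau$ in the far field. With $A=\sum_xa_x$, the peak height is $S=n(0)=\langle A^\dagger A\rangle$, and $g=g^{(2)}(0)=\langle A^{\dagger2}A^2\rangle/S^2$. Our noise parameter is

$$\delta=1-\frac{2-g}{(1+V/S)^2}=\frac{\operatorname{Var}(A^\dagger A)}{(S+V)^2}+\frac V{S+V}. \tag{3}$$

We will see that $0<\delta\le1$. For a tall, quiet peak, $\delta\simeq g-1+2V/S$. Finally, split off the part of $\rho$ that is coherent with $A$:

$$v_x=S^{-1/2}\sum_y\rho(x,y),\qquad E(f)=\rho(f)-|v\cdot f|^2=\min_{c\in\mathbb C}\rho(f-c\mathbf 1). \tag{4}$$

**Theorem.** *There is an absolute constant $C_0$ such that, with $\varepsilon=C_0\sqrt\delta\,\ln(e/\delta)$,*

$$0\le E(f)\le\varepsilon S\qquad\text{whenever all }|f_x|\le1. \tag{5}$$

*Consequently, with $\Gamma=n_{\max}S/N_0^2$,*

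$$n^\tau_{nc}(k)\le4\Gamma\varepsilon\,n(0)\qquad\text{for all }k\text{ and }\tau, \tag{6}$$

$$N_1^2\le\Gamma\varepsilon N_0^2,\qquad \|\sqrt{N_0}\,\psi_0-v\|_2^2\le2\Gamma\varepsilon N_0, \tag{7}$$

$$N_0\ge N_*\equiv\int_{\rm BZ}\frac{d^3k}{(2\pi)^3}\,\max\{n(k)-\varepsilon S,\,0\}. \tag{8}$$

The factor $\Gamma$ is geometric. It is at least one because $N_0^2\le\operatorname{Tr}\rho^2\le n_{\max}S$. It is bounded above by measurable quantities, since $N_0\ge\max(N_*,S/V)$. In a condensed cloud it does not grow with system size, as we check below.

The proof uses the Husimi distribution $\pi^{-V}\langle\zeta|\omega|\zeta\rangle$, where $|\zeta\rangle$ is a coherent state. This is a probability density for a classical field $\zeta\in\mathbb C^V$, and we write $\mathbb E$ for its mean. Its moments are the antinormally ordered correlations, so they are all nonnegative. Its generating function is

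$$G(f,f')=\mathbb E\,e^{f\cdot\zeta+f'\cdot\bar\zeta}=e^{f\cdot f'}\langle e^{a^\dagger(f')}e^{a(f)}\rangle. \tag{9}$$

We first locate the zeros of $G$. This is a Lee-Yang theorem [10], and we prove it by the method of Lieb and Sokal [11]. Related results for quantum spins, including hard-core bosons, are in [12].

Call a polynomial *stable* if it vanishes identically or has no zero when all its variables have positive real part. We use the following fact. *If $R(u,u',y)$ is stable, where $u$ and $u'$ have equal length, then so is the polynomial in $y$ obtained by the contraction $u^\alpha u'^{\,\gamma}\mapsto\delta_{\alpha\gamma}\,\alpha!$ of multi-indices.* Indeed, Proposition 2.2 of [11] states that replacing $u$ by $\partial/\partial u'$ preserves stability. Setting $u'=0$ then preserves it by Hurwitz's theorem.

**Lemma 1.** *$G$ is a locally uniform limit of stable polynomials $G_M$ with $G_M(0,0)=1$ and $G_M(\lambda f,f')=G_M(f,\lambda f')$.*

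*Proof.* To a finite matrix $B$ in the occupation basis, attach the polynomial $B[z,w]=\langle0|e^{a(z)}Be^{a^\dagger(w)}|0\rangle$. The polynomial of $B_1B_2$ is the contraction of $B_1[z,u]B_2[u',w]$. Likewise, $\operatorname{Tr}(Be^{a^\dagger(f')}e^{a(f)})$ is the contraction of $B[u'+f,u+f']$. Both operations therefore preserve stability.

Let $H_0$ be the quadratic part of (1). For an integer $M$, put $\Delta=1/(UM)$ and

$$K_M=D_Me^{-\Delta H_0},\qquad D_M=\prod_x\prod_{j=0}^{\hat n_x-1}\Big(1-\frac jM\Big).$$

The one-particle matrix $T=e^{\Delta(t+\mu)}$ has nonnegative entries and a positive diagonal, and

$$K_M[z,w]=\prod_x\big(1+z_x(Tw)_x/M\big)^M.$$

This is stable, because a product of two numbers in the open right half-plane is never a negative real number. Hence $B_M=K_M^{\lfloor\beta UM\rfloor}$ has a stable polynomial.

In each sector of $N'$ particles, $K_M=1-\Delta H+O(\Delta^2)$, so $B_M\to e^{-\beta H}$. Since $0\le D_M\le\exp[-\sum_x\hat n_x(\hat n_x-1)/2M]$, the norm of $B_M$ in that sector is at most $e^{-c_1N'^2+c_2N'}$. Here $c_1>0$ and $c_2$ are independent of $N'$ and of large $M$. The sector has polynomial dimension, and the block of $e^{a^\dagger(f')}e^{a(f)}$ within it has norm at most $\exp(2\sqrt{N'\|f\|_2\|f'\|_2})$. By dominated convergence,

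$$G_M=\prod_x(1+f_xf'_x/M)^M\;\frac{\operatorname{Tr}(B_Me^{a^\dagger(f')}e^{a(f)})}{\operatorname{Tr}B_M}$$

tends to $G$ locally uniformly. Number conservation gives the scaling property.

For the $N$-particle ground state, start from $\Xi=A^{\dagger N}|0\rangle$. The polynomial of $|\Xi\rangle\langle\Xi|$ is $(\sum z_x)^N(\sum w_x)^N$, which is stable. Multiply this operator by $B_M$ on the left and by $B_M^\dagger$ on the right, normalize, and let $M$ and then $\beta$ tend to infinity. By the Perron-Frobenius and Hurwitz theorems, the ground-state projector has a stable polynomial. Use it in place of $B_M$ in the formula for $G_M$. ∎

From now on fix a real $f$ with $|f_x|\le1$, and define

$$X=\frac{\sum_x\zeta_x}{\sqrt{S+V}},\qquad\Phi=\frac{\sum_xf_x\zeta_x}{\sqrt{S+V}},\qquad Y=|X|^2,\qquad m_n=\mathbb EY^n.$$

Reordering the operators gives $m_1=1$ and $\operatorname{Var}Y=\delta$. It also gives

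$$E(f)\le(S+V)\,\mathbb E|\Phi-cX|^2\qquad\text{for every }c. \tag{10}$$

We must show that $\Phi$ is nearly a fixed multiple of $X$ when the modulus of $X$ is nearly constant. Below, $C$ and $c$ denote positive absolute constants.

**Lemma 2.** *For each $n\ge1$, the polynomial $P(s,s')=\mathbb E[(X+s\Phi)^n(\bar X+s'\bar\Phi)^n]$ has no zeros in the bidisc $|s|,|s'|<1$.*

*Proof.* The components of $\mathbf1+sf$ lie on the segment from $1-s$ to $1+s$. This segment subtends an angle less than $\pi/2$ at the origin, because $\operatorname{Re}[(1+s)(1-\bar s)]>0$. Thus all components of $\lambda(\mathbf1+sf)$ have positive real part for $\lambda$ in an open sector of opening greater than $\pi/2$. The same is true of $\lambda'(\mathbf1+s'f)$.

Taking $\sigma=\lambda\lambda'$ in Lemma 1, we find that

$$h(\sigma)=G_M\big(\sigma(\mathbf1+sf),\,\mathbf1+s'f\big)$$

has no zeros in an open sector of opening greater than $\pi$. Since $h(0)=1$, the convex hull of its zeros excludes the origin. By the Gauss-Lucas theorem, $h^{(n)}(0)\ne0$ for all $n\le\deg h$.

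The degree does not depend on $(s,s')$. To see this, let $d$ be its maximum over the bidisc. The coefficient of $\sigma^d$ is the limit as $\sigma\to+\infty$ of the zero-free functions $h(\sigma)/\sigma^d$. By Hurwitz's theorem it vanishes nowhere in the bidisc.

As $M\to\infty$, the coefficient of $\sigma^n$ tends to $(S+V)^nP/n!^2$, and $P(0,0)=m_n>0$. Hence $d\ge n$ for large $M$, and Hurwitz's theorem applies once more. ∎

The next lemma shows that weighting by a power of $Y$ locks every mode to $X$. Physically, this weight corresponds to detecting atoms at zero momentum. The lemma is thus a quantitative equilibrium counterpart of the idea that detection builds up a relative phase [13].

**Lemma 3.** *Let $c_n=\mathbb E[Y^{n-1}\bar X\Phi]/m_n$ and $b_n=\Phi-c_nX$. Then $c_n\in[-1,1]$, and*

$$\mathbb E[Y^{n-1}|b_n|^2]\le\frac{m_n}n,\qquad\mathbb E[Y^{n-2}|b_n|^4]\le\frac{2^{12}m_n}{(n-1)^2}, \tag{11}$$

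*the second inequality holding for $n\ge2$.*

*Proof.* In each variable, $P$ has degree at most $n$ and no zeros in the unit disc. Therefore

$$|\partial_s\ln P|\le\frac n{1-|s|},\qquad|\partial_{s'}\ln P|\le\frac n{1-|s'|}. \tag{12}$$

So $\varphi(s')=n^{-1}\partial_s\ln P(0,s')$ maps the unit disc into the closed unit disc. Differentiation gives $\varphi(0)=c_n$, which is real, and $\varphi'(0)=n\,\mathbb E[Y^{n-1}|b_n|^2]/m_n$. The Schwarz-Pick inequality $|\varphi'(0)|\le1-c_n^2$ proves the first bound.

For the second, apply Lemma 2 to $(f-c_n\mathbf1)/2$, which replaces $\Phi$ by $b_n/2$. Now $F=\ln(P/m_n)$ and its first derivatives vanish at the origin. By (12), $|F|\le2n\ln2$ for $|s|,|s'|\le1/2$. The Schwarz lemma on the complex line through $(s,\bar s)$ gives $|F(s,\bar s)|\le8n|s|^2\ln2$ for $|s|\le1/2$. Choosing $|s|^2=1/(4n)$, we obtain

$$\mathbb E|X+sb_n/2|^{2n}\le4m_n.$$

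Averaging over the phase of $s$ turns the left side into

$$\sum_{p=0}^n\binom np^2(4n)^{-p}\,\mathbb E\big[Y^{n-p}|b_n/2|^{2p}\big].$$

All terms are nonnegative, and the term $p=2$ gives the claim. ∎

To remove the weight we need $m_n$ to stay bounded for large $n$. A small variance alone does not ensure this, because rare large values of $Y$ could dominate. The location of the zeros excludes them. The argument is in the spirit of quantitative Marcinkiewicz theorems [14], with a Bessel function in place of the Gaussian.

**Lemma 4.** *There is an absolute $c_0\in(0,1/2]$ such that $m_n\le e^e$ for all $1\le n\le K\equiv c_0/[\sqrt\delta\,\ln(e/\delta)]$.*

*Proof.* Consider

$$Z(z)=\mathbb E\,e^{z(X+\bar X)}=\mathbb E\,I_0(2z\sqrt Y)=\sum_n\frac{m_nz^{2n}}{n!^2}.$$

By Lemma 1, $Z$ is a limit of even polynomials with no zeros in $\operatorname{Re}z>0$. These have the form $\prod_j(1+z^2/\alpha_j^2)$, with real $\alpha_j$ and $\sum_j\alpha_j^{-2}\to1$. As in Newman's inequalities [15], it follows that

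$$Z(x)\le e^{x^2}\ \text{ for real }x,\qquad m_n\le n!. \tag{13}$$

In particular $\delta=m_2-1\le1$. The function $I_0(2z)$ has a product of the same form.

For $\operatorname{Re}z\ge1$ and $\alpha>0$ we have $|z^2+\alpha^2|\ge\alpha^2/(2|z|)$. When $\alpha\le2|z|$, this holds because one of $|z\pm i\alpha|$ is at least $\alpha$ and the other is at least $1$. Otherwise $|z^2+\alpha^2|\ge3\alpha^2/4$. Both logarithmic derivatives are therefore at most $4|z|^2$ in modulus. Let $Q=\ln[Z(z)/I_0(2z)]$, taken real on the positive axis. Since $|Q(1)|\le1$,

$$|Q(z)|\le9|z|^3\qquad(\operatorname{Re}z\ge1). \tag{14}$$

On the line $\operatorname{Re}z=1$ there is a much better estimate. The standard Bessel asymptotics there give $|I_0(2z)|\ge c|z|^{-1/2}$, and $|I_1(2rz)|\le C|z|^{-1/2}$ for $1/2\le r\le2$. Put $r=\sqrt Y$. The event $1/2\le r\le2$ contributes at most

$$C|z|^{1/2}\,\mathbb E|r-1|\le C|z|^{1/2}\sqrt\delta$$

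to $|Z(z)-I_0(2z)|$. Its complement has probability at most $2\delta$. Also $|I_0(2rz)|\le I_0(2r)$ and $\mathbb E\,I_0(2r)^2\le Z(2)\le e^4$. By the Cauchy-Schwarz inequality, the complement contributes at most $C\sqrt\delta$. Hence, for an absolute $C_1\ge1$,

$$|Z(z)/I_0(2z)-1|\le C_1\sqrt\delta\,|z|\qquad(\operatorname{Re}z=1).$$

Set $J=1/(4C_1\sqrt\delta)$. We may assume $J\ge2$, since otherwise $K<1$ for small $c_0$. Then $|Q|\le1$ on the diameter of the half-disc $\operatorname{Re}z>1$, $|z-1|<J$. Seen from the point $1+x$, its arc has harmonic measure $(4/\pi)\arctan(x/J)$. Since $\ln|Q|$ is subharmonic, (14) gives

$$\ln|Q(1+x)|\le\frac{4x}{\pi J}\ln[9(1+J)^3]\le1\qquad\text{for }0\le x\le cJ/\ln J.$$

For small enough $c_0$, we conclude that $Z(z)\le e^eI_0(2z)$ for real $1\le z\le2K$.

Finally, the numbers $z^{2j}/[j!^2I_0(2z)]$ form a probability distribution on $j\ge0$. Its mean is $\bar\jmath=zI_1(2z)/I_0(2z)$, which is at least $z/2$ for $z\ge1$. Jensen's inequality gives $\mathbb EY^{\bar\jmath}\le Z(z)/I_0(2z)\le e^e$. Taking $z=2n$ makes $\bar\jmath\ge n$, so $m_n\le e^e$. ∎

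**Proof of the theorem.** Because $\rho(x,y)\ge0$, we always have $E(f)\le\rho(f)\le S$. This settles (5) when $K<2$, provided $C_0\ge2/c_0$. Assume $K\ge2$. Then $\delta\le1/2$, and (3) gives $V\le S$.

Let $L$ be the largest integer with $2^L\le K$. For $1\le j\le L$, define the decreasing events $\Omega_j=\{Y\ge1-2^{-j}\}$. Chebyshev's inequality gives

$$\Pr(\Omega_j^c)\le4^j\delta\le1/2.$$

With $n=2^j$, both $Y^{n-1}$ and $Y^{n-2}$ are at least $1/e$ on $\Omega_j$. Lemmas 3 and 4 therefore yield

$$\mathbb E[|b_{2^j}|^2;\Omega_j]\le C2^{-j},\qquad\mathbb E[|b_{2^j}|^4;\Omega_j]\le C4^{-j}. \tag{15}$$

Put $b=b_{2^L}$. The difference $b-b_{2^j}$ equals $(c_{2^j}-c_{2^L})X$, and $\mathbb E[Y;\Omega_L]\ge1/4$. Restricting the first bound of (15) to $\Omega_L$ gives $|c_{2^j}-c_{2^L}|^2\le C2^{-j}$.

We now estimate $\mathbb E|b|^2$ in three parts.

(i) The event $\Omega_L$ contributes at most $C/K$, by (15).

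(ii) On the layer $\Omega_j\setminus\Omega_{j+1}$ we have $|X|<1$, so the integral of $|b|^4$ over it is at most $C4^{-j}$. The layer has probability at most $4^{j+1}\delta$. By the Cauchy-Schwarz inequality, each of the $L-1$ layers contributes at most $C\sqrt\delta$.

(iii) Nonnegativity of the moments of $\zeta$ gives $\mathbb E|\Phi|^4\le m_2$, hence $\mathbb E|b|^4\le16m_2\le32$. So $\Omega_1^c$ also contributes at most $C\sqrt\delta$.

Adding these,

$$\mathbb E|b|^2\le C\big(K^{-1}+L\sqrt\delta\big)\le C\sqrt\delta\,\ln(e/\delta).$$

With (10), this proves (5) for real $f$. Since $E$ is a real symmetric form, $E(f)=E(\operatorname{Re}f)+E(\operatorname{Im}f)$, and the complex case follows.

For (6), measure distances in the seminorm $\rho(\cdot)^{1/2}$. Then $E(f)$ is the squared distance from $f$ to the line through $\mathbf1$, and $n_{nc}^\tau(k)$ is the squared distance to the line through $\psi_0$. From $N_0\psi_0(x)^2\le n_{\max}$ and (5), we get $E(\psi_0)\le\Gamma\varepsilon N_0$. The squared sine of the angle between the two lines is thus at most $\Gamma\varepsilon$. The projection of $f$ on the first line has length $|v\cdot f|\le\sqrt S$. Therefore

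$$\sqrt{n_{nc}^\tau(k)}\le\sqrt{\varepsilon S}+\sqrt{\Gamma\varepsilon S}\le2\sqrt{\Gamma\varepsilon S}.$$

For (7), the span of the top two eigenvectors contains a unit vector $f$ with $v\cdot f=0$. It satisfies $N_1|f_x|^2\le n_{\max}$ and $N_1\le\rho(f)=E(f)$. Now (5) gives $N_1^2\le\varepsilon n_{\max}S$. The second bound follows from $\|v\|_2^2\le N_0$, $v\cdot\psi_0\ge0$ and

$$(v\cdot\psi_0)^2=N_0-E(\psi_0)\ge(1-\Gamma\varepsilon)N_0.$$

For (8), the bound (5) gives $n(k)-\varepsilon S\le|\sum_xv_xe^{-ik\cdot x}|^2$. Parseval's identity then gives $N_*\le\|v\|_2^2\le N_0$. ∎

We next apply the theorem to large clouds. Let $f_0(k_l)$ be the fraction of all atoms with $|k|<k_l$, and let $p(k_l)$ be the weight of $\psi_0$ in the same window. Integrating (6) gives, at any size,

$$0\le f_0(k_l)-p(k_l)\,n_0\le\frac{2\Gamma\varepsilon}{3\pi^2}\,\frac{k_l^3S}N. \tag{16}$$

**Corollary.** *Consider a sequence of equilibrium states with mean particle number $N\to\infty$, in which $V/N$, $n_{\max}$ and $N^2/S$ stay bounded. Let $\hat N_0=a(\psi_0)^\dagger a(\psi_0)$. Then*

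$$g^{(2)}(0)\to1\quad\Longleftrightarrow\quad N_1/N\to0\ \text{ and }\ \operatorname{Var}(\hat N_0)/N^2\to0.$$

*In that case $\sup_{k,\tau}n^\tau_{nc}(k)/n(0)\to0$, and $f_0(k_l)-p(k_l)n_0\to0$ whenever $k_l=O(N^{-1/3})$.*

*Proof.* Since $S\le VN_0$, both $N_0/N$ and $S/N^2$ are bounded above and away from zero. So $\Gamma$ is bounded and $V/S\to0$. In particular, $g\to1$ is equivalent to $\delta\to0$. The last two claims follow from (6) and (16).

By (7), $g\to1$ implies $N_1=o(N)$. We may therefore assume $N_1=o(N)$ in both directions. Write

$$\sum_x\zeta_x=\alpha\,\psi_0\cdot\zeta+\xi,\qquad\alpha=\sum_x\psi_0(x).$$

Then $\mathbb E|\xi|^2\le(N_1+1)V=o(N^2)$, and consequently $\alpha^2$ is of order $N$. The proof of (13) works for every nonnegative mode, so both $\sum_x\zeta_x$ and $\alpha\,\psi_0\cdot\zeta$ have $L^8$ norm $O(N)$. Hölder's inequality gives $\mathbb E|\xi|^4=o(N^4)$. Hence

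$$(S+V)^2\delta=\alpha^4\big[\operatorname{Var}(\hat N_0)+N_0+1\big]+o(N^4),$$

which proves the equivalence. ∎

The two errors found in [3] can now be assessed without a simulation. Under the conditions of the corollary, when $g\to1$, every feature whose height is a fixed fraction of the peak belongs asymptotically to the condensate. This includes pedestals and secondary peaks, at any $\tau$. Conversely, a second macroscopic mode, or a non-condensate part that is a fixed fraction of the peak height, forces bunching at $k=0$.

Table I shows that the exponent $1/2$ cannot be raised. Take two sites with $\beta t=\kappa/(2\nu)$, $\beta U=2\lambda/\nu^2$ and $\beta\mu=2\lambda/\nu$. As $\nu\to\infty$, the moments of $a_x/\sqrt\nu$ converge to those of the classical weight

$$\exp\Big[\kappa\operatorname{Re}\bar\phi_1\phi_2-\lambda\sum_x(|\phi_x|^2-1)^2\Big].$$

This is the standard classical limit, which follows from the Berezin-Lieb inequalities and convexity [16]. Letting $\lambda\to\infty$ leaves a relative phase $\theta$ with weight $e^{\kappa\cos\theta}$. Then

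$$\delta=\frac{\operatorname{Var}(\cos\theta)}{(1+\mathbb E\cos\theta)^2}\simeq\frac1{8\kappa^2},\qquad\frac{n_{nc}(\pi)}{n(0)}=\frac{1-\mathbb E\cos\theta}{1+\mathbb E\cos\theta}\simeq\frac1{4\kappa},$$

and $\Gamma\to1$ as $\kappa\to\infty$. The ratio is asymptotic to $\sqrt{\delta/2}$, so (5) and (6) are optimal apart from the logarithm. The model of [6] makes the non-condensate density at $k=0$ linear in $g-1$. This example shows that no linear law can bound the whole distribution.

The last row of the table shows that equilibrium is essential. A Fock state can have a quiet peak, a positive density matrix and two macroscopic eigenvalues.

An experiment can use the theorem by measuring $S$ and $g$ in a far-field voxel smaller than the peak, as in [6], and taking $n_{\max}$ from the density in the trap. We have not evaluated $C_0$, but measured higher correlations give a weaker bound with explicit constants. Combine (10) and the first bound of (11) with $1\le Y^{n-1}+(n-1)|Y-1|$ and $\mathbb E|b_n|^4\le16(1+\delta)$. For real $|f_x|\le1$ and every $n\ge1$, this gives

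$$E(f)\le(S+V)\Big[\frac{m_n}n+4(n-1)\sqrt{\delta(1+\delta)}\Big], \tag{17}$$

where

$$(S+V)^nm_n=\sum_{j=0}^n\binom nj^2(n-j)!\,V^{n-j}S^jg^{(j)}(0).$$

Twice the right side of (17) may replace $\varepsilon S$ throughout the theorem.

The theorem does not predict where in the phase diagram $\delta$ is small; that is the measured input. It concerns distributions resolved in three dimensions, and it does not cover the canonical ensemble at positive temperature. Nor does it show that $p(k_l)\to1$, so $f_0$ may still miss condensed atoms outside the window. No statement for arbitrary $\mu_x$ could show this, since a superlattice places part of $\psi_0$ at the zone corner.

We have shown that the absence of bunching at the center of the momentum distribution certifies a single condensate in the inhomogeneous BH model. It fixes the condensate wave function through (7) and bounds the entire non-condensate distribution through (6), with the optimal power of the noise. These conclusions hold at any coupling and need no fitting function, thermometry or QMC calibration.

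## Tables

| Two-site state | $\delta$ | $n_{nc}(\pi)/n(0)=N_1/N_0$ |
|---|---|---|
| Gibbs state, classical limit, $\kappa\to0$ | $1/2$ | $1$ |
| Gibbs state, classical limit, $\kappa\gg1$ | $\simeq1/(8\kappa^2)$ | $\simeq1/(4\kappa)$ |
| Fock state with $2\ell$ atoms in the even mode and $\ell$ in the odd mode | $1/(2\ell+1)$ | $1/2$ |

**Table I.** Analytically solvable cases. The second row attains the square-root law. The third is not an equilibrium state of (1), and it violates (5) for large $\ell$.

---

[1] O. Penrose and L. Onsager, Phys. Rev. **104**, 576 (1956).

[2] S. Trotzky et al., Nature Phys. **6**, 998 (2010).

[3] U. Ray and D. M. Ceperley, arXiv:1209.1053.

[4] D. McKay, U. Ray, S. Natu, P. Russ, D. Ceperley and B. DeMarco, arXiv:1411.5593.

[5] K. Sakmann, A. I. Streltsov, O. E. Alon and L. S. Cederbaum, arXiv:1207.1011; M.-K. Kang and U. R. Fischer, arXiv:1405.1344.

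[6] G. Hercé, J.-P. Bureik, A. Ténart, A. Aspect, A. Dareau and D. Clément, arXiv:2207.14070.

[7] P. Paquiez et al., arXiv:2609.03433.

[8] OpenAI, *Ground-state condensation in the dilute hard-sphere gas* and *Bose–Einstein condensation at positive temperature in the dilute hard-sphere gas*, preprints (2026), github.com/openai/math.

[9] F. Gerbier et al., Phys. Rev. Lett. **101**, 155303 (2008).

[10] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[11] E. H. Lieb and A. D. Sokal, Commun. Math. Phys. **80**, 153 (1981); see also J. Borcea and P. Brändén, arXiv:0809.3087.

[12] T. Asano, J. Phys. Soc. Jpn. **29**, 350 (1970); M. Suzuki and M. E. Fisher, J. Math. Phys. **12**, 235 (1971); C. Rayudu and J. Takahashi, arXiv:2607.10765.

[13] J. Javanainen and S. M. Yoo, Phys. Rev. Lett. **76**, 161 (1996); Y. Castin and J. Dalibard, Phys. Rev. A **55**, 4330 (1997).

[14] M. Michelen and J. Sahasrabudhe, arXiv:1908.09020; A. Eremenko and A. Fryntov, arXiv:2106.14078.

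[15] C. M. Newman, Commun. Math. Phys. **41**, 1 (1975).

[16] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973); M. Lewin, P. T. Nam and N. Rougerie, J. Éc. polytech. Math. **2**, 65 (2015).
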